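\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Global solutions for the cosmological black hole in the universe filled with dust and isotropic radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct solutions of the Einstein equations for a neutral or weakly charged black hole in a flat universe filled with dust and radiation. Unlike in the generalized Lemaitre-Tolman-Bondi models proposed for this purpose, the pressure is isotropic and obeys the equation of state of the background at every point. The solutions are limits of convergent iterations of the mass function equations and exist for all sufficiently heavy black holes. They have no shocks or shell crossings, satisfy the dominant energy condition, and possess a regular event horizon and a complete future null infinity. The neutral solutions extend from the big bang, through the radiation and matter epochs, to a spacelike singularity. We also prove the growth law of the horizon.
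\end{abstract}

\section{Introduction}

A cosmological black hole is a black hole whose exterior approaches an expanding Friedmann universe. Such space-times are needed in the theory of primordial black holes and in the discussion of how the expansion affects their masses. For dust they are provided by the Lemaitre-Tolman-Bondi (LTB) solution \cite{KH,KHW,HJ}.

With pressure the situation is worse. The McVittie fluid has no barotropic equation of state, and the regular horizon found in \cite{KKM} relies on an asymptotically de Sitter expansion. The conformally Schwarzschild black holes violate all standard energy conditions at late times \cite{SMH}. The recent embedding \cite{Cadoni} has a regular horizon, but its source is anisotropic and typically violates the dominant energy condition nearby. Fluids with a prescribed equation of state have been treated numerically \cite{MFM,Uehara}.

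Kopteva, Jaluvkova and Stuchlik \cite{KJS} modelled a charged black hole in dust and radiation by adding the mass functions of the separate sources in an LTB metric. We will see that their radiation is anisotropic whenever the black hole is present. Stresses of this kind in LTB metrics were already found in \cite{SP}.

In this work we solve the problem for isotropic radiation, globally in space and time. We know of no earlier proof that a barotropic fluid with nonzero sound speed admits a black hole with a complete exterior in an eternally decelerating Friedmann universe.

Several ideas are borrowed. Prescribing a curvature profile at the big bang comes from \cite{AT,PM}, and the area radius serves as a coordinate in \cite{Ori,GGMP}. The closest rigorous work is \cite{GHJ}, where collapsing Newtonian stars with adiabatic index below $4/3$ are built around dust solutions. Our growth exponent is that of Newtonian secondary infall \cite{FG,Bert}.

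We first write the equations and state the result. We then construct the solution during the expansion, turnaround and fall of each shell. Finally we join the pieces and find the horizon.

\section{The mass function equations for the mixture of dust and radiation}

We set $c=8\pi G=1$. A dot and a prime denote $\partial_t$ and $\partial_R$. The dust and the radiation move together, as in \cite{KJS} and as baryons and photons do before decoupling. They form one neutral perfect fluid with
\begin{equation}\label{eos}
\varepsilon=\frac{3}{\ell^{3}}+\frac{3\kappa}{\ell^{4}},\qquad p=\frac{\kappa}{\ell^{4}},\qquad h=1+\frac{4\kappa}{3\ell}.
\end{equation}
Here $3\ell^{-3}$ is the dust density and $h$ is the specific enthalpy. A constant charge $q$ adds a Coulomb field of energy density $q^2/r^4$. Since $dp=(\varepsilon+p)\,dh/h$, the Euler equation is solved by the comoving metric
\begin{equation}\label{metric}
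ds^2=\frac{dt^2}{h^2}-\frac{r'^2}{\Gamma^2}\,dR^2-r^2d\Omega^2,\qquad \Gamma=\Gamma_0(R)\,e^{\gamma(t,R)}.
\end{equation}
Write the mass function as $m-q^2/r$ and put $U=h\dot r$. The Einstein equations take the Misner-Sharp form \cite{MS}
\begin{gather}
m'=\varepsilon r^2r',\qquad \dot m=-p\,r^2\dot r,\label{E1}\\
\dot\gamma=-\frac{\dot r}{r'}\frac{h'}{h},\label{E2}\\
U^2=\Gamma^2-1+\frac mr-\frac{q^2}{r^2}.\label{E3}
\end{gather}
The angular equation follows from the Bianchi identity. Points where $\dot r=0$ or $\Gamma=0$ are covered by continuity.

Cross-differentiation of \eqref{E1} gives $\partial_t\ln(r^2r'/\ell^3)=-\dot rh'/(r'h)$. So, given \eqref{E1} and the data chosen below, equation \eqref{E2} is equivalent to the conservation law
\begin{equation}\label{E4}
r^2r'=R^2\ell^3e^{\gamma}.
\end{equation}

The flat homogeneous solution \cite{Chernin} is $\Gamma=1$, $\ell=x$, $r=Rx$, where the scale factor $x(t)$ is defined by
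\[
t=\int_0^x\frac{x+4\kappa/3}{\sqrt{x+\kappa}}\,dx .
\]
A bar marks its values. Its squared comoving Hubble radius $\omega$ and the ratio $w=\bar p/\bar\varepsilon$ are
\[
\omega=\frac{x^2}{x+\kappa},\qquad w=\frac{\kappa}{3(x+\kappa)} .
\]

The solutions of \cite{KJS} have instead $g_{tt}=\Gamma=1$ and
\[
r\dot r^2=r_g+R^3+(\kappa R^4-q^2)/r .
\]
After the Coulomb stress is removed, the second equation in \eqref{E1} and the conservation law $p_\perp=p_\parallel+rp_\parallel'/(2r')$ give
\[
p_\parallel=\frac{\kappa R^4}{r^4},\qquad p_\perp=p_\parallel\Big(\frac{2r}{Rr'}-1\Big).
\]
For $\kappa>0$, isotropy on an open set therefore forces $r/R$ to depend only on $t$. Comparing powers of $R$ then gives $r_g=q=0$. Thus no black hole of that family is surrounded by the fluid \eqref{eos}.

We now choose our data. Fix $s>0$ and put
\begin{equation}\label{profile}
\Gamma_0^2=1-KR^2,\qquad K=R^{-2-s}\,(1+f(R)).
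\end{equation}
The free function $f$ is holomorphic for $\operatorname{Re}\ln R>-1$, $|\operatorname{Im}\ln R|<1$. It is real for real $R$ and vanishes at $R=1$ and as $|R|\to\infty$.

If $\sup|f|$ is small, then $\Gamma_0^2>0$ for $R>1$, with a simple zero at $R=1$. The substitution $R=1+\chi^2$, $\chi\in\mathbb R$, makes \eqref{metric} regular there. So $R=1$ is a throat joining two ends, as in the Schwarzschild space-time.

On a slice $x=x_0\ge0$ we prescribe
\begin{equation}\label{data}
\frac{r}{Rx}=1,\qquad \frac{3m}{\bar\varepsilon r^3}=1,\qquad \gamma=0,\qquad U>0.
\end{equation}
For $x_0=0$ these are limits at the big bang.

Our unit of length is $r_g$, the dust part of the mass function at the throat. In general units $\kappa^3=2/(r_gH_{eq})^2$, where $H_{eq}$ is the Hubble rate at the equality of dust and radiation. Small $\kappa$ thus means a heavy black hole in an arbitrary given background.

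\begin{theorem}
For each $s>0$ there are constants $\beta_0,y_1,C>0$ with the following property. Let
\[
0<\kappa\le\beta_0,\qquad |q|\le x_0\le\beta_0,\qquad \sup|f|\le\beta_0,
\]
and assume $s\le2$ if $q\neq0$. Then the data \eqref{profile}, \eqref{data} have a real analytic solution on $\chi\in\mathbb R$, $t(x_0)<t<t_e(R)$, such that:
\begin{enumerate}
\item[(i)] $r$, $r'$ and $\ell$ are positive, and the dominant and strong energy conditions hold everywhere.
\item[(ii)] For $x\le y_1R^{2+s}$, which includes the radiation epoch,
\[
\Big|\frac r{Rx}-1\Big|+\Big|\frac{r'}x-1\Big|+\Big|\frac\ell x-1\Big|+|\gamma|\le \frac{C\omega}{R^{2+s}} .
\]
\item[(iii)] Every shell turns around and reaches $r=|q|$ at the time $t_e(R)$, passing through trapped spheres. For $q=0$ this boundary is a spacelike curvature singularity.
\item[(iv)] Each end has a complete future null infinity. Its event horizon lies in the regular region and has future complete generators.
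\item[(v)] Along the horizon, as $t\to\infty$,
\begin{equation}\label{growth}
r=(1+o(1))\,m=(1+o(1))\,(t/\pi)^{2/(2+s)} .
\end{equation}
\end{enumerate}
\end{theorem}

By (ii) and \eqref{profile}, the solution approaches the flat Friedmann universe when $R\to\infty$ and $x/R^{2+s}\to0$. The strongly perturbed region $R\lesssim x^{1/(2+s)}$ becomes a vanishing fraction of the comoving Hubble radius $\sqrt\omega\sim\sqrt x$.

\section{The method for constructing the solutions}

Sound crosses only a small range of $\ln R$ during the whole life of a shell. We therefore solve near one shell at a time, with estimates uniform in the shell. Fix $R_*\ge1$ and put
\begin{gather*}
R=R_*e^\zeta,\qquad D=\partial_\zeta,\qquad K_*=R_*^{-2-s},\qquad E_*=R_*^{-s},\\
\beta=\frac{\sqrt\kappa}{R_*}\ln\Big(e+\frac1{\kappa K_*}\Big)+\frac{x_0}{R_*^2}+\sup_{|\zeta|<1}|f| .
\end{gather*}
The number $\beta$ is small uniformly in $R_*$ when $\beta_0$ is small, and $\beta\to0$ as $R_*\to\infty$. Also $\kappa/R_*^2\le\beta$.

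We take $\zeta$ in a complex disc, which is shrunk finitely many times. Its radius and all constants depend only on $s$. The equations contain $\Gamma_0$ only through $\Gamma_0^2$, so the disc may contain the throat.

We use a device of Cauchy-Kovalevskaya theory; compare \cite{Chemin}. Let $\tau$ be a time variable and $\phi(\tau)\in[0,1]$ an increasing function. Put $\rho=\rho_0e^{-\phi}$. For $F=\sum F_n(\tau)\zeta^n$ with continuous coefficients, define the Banach spaces $\A_j$ by the norms
\[
\|F\|_j=\sum_{n\ge0}(n+1)^j\sup_\tau|F_n(\tau)|\rho(\tau)^n,\qquad j=-1,0,1.
\]

\begin{lemma}\label{L1}
(a) $\A_0$ and $\A_1$ are Banach algebras, $\|FG\|_{-1}\le\|F\|_0\|G\|_{-1}$, and $D:\A_j\to\A_{j-1}$ is bounded for $j=0,1$.

(b) Let $\Psi(\tau,\zeta,Z)$ be continuous, bounded by $c$, and holomorphic in $(\zeta,Z)$ for $|\zeta|<2\rho_0$, $|Z_i|<2\rho_1$. Then substitution in $\Psi$ is a holomorphic map of $\{\|Z_i\|_j<\rho_1\}$ into $\A_j$, bounded by $Cc$, for $j=0,1$.

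(c) Let $(IF)(\tau)=\int^\tau g(\tau,\tau')F(\tau')\,d\tau'$, the integral starting at the initial time. If $\int^\tau|g|\,d\tau'\le c$, then $\|IF\|_j\le c\|F\|_j$. If $|g|\le c\,\frac{d\phi}{d\tau}(\tau')$, then $\|IF\|_{j+1}\le2c\|F\|_j$.
\end{lemma}

\begin{proof}
Part (a) follows from $n+1\le i+n+1\le(i+1)(n+1)$ and $\rho\ge\rho_0/e$. For (b), expand $\Psi$ and use Cauchy's estimates and (a). The first bound in (c) holds because $\rho$ decreases. The second follows from $\int_0^\phi e^{-n(\phi-\phi')}d\phi'\le2/(n+1)$.
\end{proof}

Thus an integration in time recovers one radial derivative.

\begin{lemma}\label{L2}
Let $\Phi$ be a holomorphic map of the open unit ball of a Banach space into the ball of radius $1/4$. Then $\Phi$ has exactly one fixed point in the closed ball of radius $1/2$, and the iterates $\Phi^n(0)$ converge to it geometrically.
\end{lemma}

\begin{proof}
Cauchy's estimate gives $\|d\Phi\|\le1/2$ on that ball.
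\end{proof}

We apply Lemma \ref{L2} to products of balls, each rescaled to radius one. Our maps commute with complex conjugation, so the fixed points are real for real $\zeta$.

\section{The solution describing the expansion at the radiation and matter epochs}\label{S1}

Use $x$ as the time and write
\[
r=Rxe^\alpha,\qquad m=\tfrac13\bar\varepsilon r^3(1+\Delta),\qquad \varepsilon=\bar\varepsilon(1+\delta),\qquad N=\bar h/h .
\]
Put also $S=U/(r\sqrt{\bar\varepsilon/3})$. The first equation in \eqref{E1} and equation \eqref{E3} become
\begin{gather*}
\delta=\Delta+\frac{D\Delta}{3(1+D\alpha)},\qquad S=\sqrt{1+\Delta-Y},\\
Y=\omega e^{-2\alpha}\Big[K-(R^{-2}-K)(e^{2\gamma}-1)+\frac{q^2e^{-2\alpha}}{R^4x^2}\Big].
\end{gather*}
The evolution equations are
\begin{gather}
x\partial_x\alpha=NS-1,\qquad x\partial_x\gamma=\frac{S\,DN}{1+D\alpha},\label{I1}\\
x\partial_x\Delta=3(1+w)(1+\Delta)-3NS(1+\Delta+p/\bar\varepsilon),\label{I2}
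\end{gather}
with $\alpha=\Delta=\gamma=0$ at $x_0$.

With $\xi=x/\ell$, the equation of state reads
\[
1+\delta=(1-3w)\xi^3+3w\xi^4,\qquad \frac p{\bar\varepsilon}=w\xi^4,\qquad N=\frac{1+w}{1-3w+4w\xi}.
\]
So $\xi$ is holomorphic in $\delta$ near $0$, uniformly in $0\le w\le1/3$, and $N=1+O(w\delta)$. Direct substitution gives
\begin{gather*}
N(1+\Delta+p/\bar\varepsilon)=1+w+\Delta+wQ,\\
Q=4\xi^3-3\xi^4-1+\frac{N-1}{w}(\Delta-\delta).
\end{gather*}
The essential point is that $Q$ vanishes to second order in $(\Delta,\delta)$. Hence $D\Delta$ does not enter \eqref{I2} linearly, and that equation becomes
\begin{equation}\label{I3}
x\partial_x\Delta+\tfrac32(1-w)\Delta=\tfrac32(1+w)Y+Q_1(\Delta,Y)-3wSQ,
\end{equation}
where $Q_1$ also vanishes to second order.

We solve for $x_0<x\le x_1=y_1/K_*$. Introduce
\[
y=K_*\omega\le y_1,\qquad \lambda=\frac{\sqrt\kappa}{R_*}\frac{x}{x+\kappa},\qquad L=\int_0^{x_1}\lambda\frac{dx}x\le\beta .
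\]
Both $y$ and $\lambda$ increase, $\lambda\le\beta$, and
\begin{equation}\label{weights}
3wy=E_*\lambda^2,\qquad \int_0^xy\frac{dx}x\le y .
\end{equation}
Take $\rho_0=1/4$ and $\phi=L^{-1}\int_0^x\lambda\,dx/x$. Consider the ball
\begin{equation}\label{ball}
\|\Delta/y\|_1<B,\qquad \|\alpha\|_1<\eta,\qquad \|\gamma/(E_*\lambda)\|_0<1,
\end{equation}
where $\eta$ is fixed so small that $\|D\alpha\|_0<1/4$.

On this ball
\[
Y=y(Y_1+\lambda Y_0),\qquad \|Y_1\|_1+\|Y_0\|_0\le C_1,
\]
with $C_1$ independent of $B$. Here $Y_0$ comes from the term containing $e^{2\gamma}-1$. The Coulomb term belongs to $Y_1$, because $|q|\le x_0$ and $s\le2$ when $q\ne0$.

Further, $\delta/y$ is bounded in $\A_0$. Take $y_1$ small in terms of $B$. By Lemma \ref{L1}(a),(b) and \eqref{weights}, the right sides of the equations have the form
\begin{align*}
\text{for }\Delta:&\quad y(F_1+\lambda F_0), &&\|F_1\|_1\le2C_1+C_By_1,\quad \|F_0\|_0\le C_B,\\
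\text{for }\alpha:&\quad yG_1+\lambda G_0, &&\|G_1\|_1+\|G_0\|_0\le C_B,\\
\text{for }\gamma:&\quad E_*\lambda^2H, &&\|H\|_{-1}\le C_B .
\end{align*}
Define $\Phi$ by integrating \eqref{I1} and \eqref{I3} from $x_0$ with these right sides. The integrating factor of \eqref{I3} contributes a kernel between $0$ and $1$. Since $\lambda\,dx/x=L\,d\phi$, Lemma \ref{L1}(c) bounds the three norms \eqref{ball} of the image by
\[
2C_1+C_B(y_1+L),\qquad C_B(y_1+L),\qquad C_BL .
\]
Choose $B=16C_1$, then $y_1$ small, then $\beta_0$ small. Lemma \ref{L2} gives a solution. From now on $y_1$ is fixed.

On a smaller disc the right sides of \eqref{I1} are $O(y)$ and $O(wy)$ respectively. Therefore
\begin{equation}\label{small}
|\alpha|+|\Delta|+|\delta|+|\gamma|=O(y).
\end{equation}
By Cauchy's estimates the same holds for their $\zeta$-derivatives. This proves (ii).

Put $\mu=m/R^3=(1+\kappa/x)e^{3\alpha}(1+\Delta)$. Equations \eqref{I1} and \eqref{I2} give
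\[
x\partial_x\ln\big(e^{3\alpha}(1+\Delta)\big)=3w-\frac{3NSp}{\bar\varepsilon(1+\Delta)}=O(wy).
\]
Since $\int_0^x wy\,dx/x\le E_*\lambda L$, we also have
\begin{equation}\label{fine}
\mu=(1+\kappa/x)(1+O(E_*\beta)),\qquad \gamma=O(E_*\beta).
\end{equation}

\section{The solution describing the turnaround}\label{S2}

Rescale the variables by
\[
\tau=K_*^{3/2}t,\quad a=\frac{K_*r}R,\quad u=\frac{U}{K_*^{1/2}R},\quad b=a+Da=K_*r' .
\]
Put $\hat\ell=K_*\ell$, $\kappa_*=K_*\kappa$ and $q_*^2=q^2K_*/R_*^4$. Let $\hat\varepsilon$, $\hat p$, $h$ be given by \eqref{eos} with $\hat\ell,\kappa_*$ in place of $\ell,\kappa$. Then $\kappa_*\le E_*\beta$ and $q_*^2\le\beta$. Equation \eqref{E3} reads
\begin{equation}\label{first}
u^2=\frac\mu a+\frac{(\Gamma^2-1)e^{-2\zeta}}{E_*}-\frac{q_*^2e^{-4\zeta}}{a^2}.
\end{equation}

The comparison solution is the LTB dust solution with $k=e^{-(2+s)\zeta}$:
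\[
a^\circ=\frac{1-\cos\theta}{2k},\qquad \tau=\frac{\theta-\sin\theta}{2k^{3/2}},\qquad u^\circ=\partial_\tau a^\circ .
\]
It does not depend on $R_*$. During its expansion $\tau=T(a^\circ)$, where $T(a)=\int_0^a(1/z-k)^{-1/2}dz$. For real $\zeta$ this gives $\tau\le2a^\circ/(3u^\circ)$ while $u^\circ>0$. By scaling in $k$, we get for the whole life of the shell
\begin{equation}\label{nocross}
b^\circ=a^\circ+(2+s)\big(a^\circ-\tfrac32\tau u^\circ\big)\ge a^\circ>0 .
\end{equation}

We first show that the solution of Section \ref{S1} arrives close to this one. Let $x_m=\max(\kappa,x_0)$. For $x_m\le x\le x_1$, equations \eqref{fine} and \eqref{first} give
\[
au^2=1-ka+O(x_m/x+\beta),\qquad h=1+O(x_m/x).
\]
Hence $\partial_\tau T(a)=1+O(x_m/x+\beta)$. In this range $d\tau=O(K_*^{3/2}x^{1/2})\,dx$. At $x_m$ both $\tau$ and $T(a)$ are $O((K_*x_m)^{3/2})$, and $K_*x_m\le\beta$.

Integrating, we find $T(a)=\tau_1+O(\beta)$ at the time $\tau_1=\frac23y_1^{3/2}+O(\beta)$ corresponding to $x_1$. So at $\tau_1$
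\begin{equation}\label{close}
a-a^\circ,\ u-u^\circ=O(\beta),\qquad \mu-1,\ \gamma=O(E_*\beta).
\end{equation}

To pass through $u=0$ we use the system
\begin{gather}
\partial_\tau a=\frac uh,\qquad \partial_\tau\mu=-\frac{\hat pa^2u}h,\qquad \partial_\tau\gamma=-\frac{u\,Dh}{h^2b},\qquad \hat\varepsilon=\frac{3\mu+D\mu}{a^2b},\label{II1}\\
\partial_\tau u=-\frac1h\Big(\frac\mu{2a^2}+\frac{\hat pa}2-\frac{q_*^2e^{-4\zeta}}{a^3}\Big)-\frac{\Gamma^2e^{-2\zeta}}{E_*}\frac{Dh}{h^2b}.\label{II2}
\end{gather}
Equations \eqref{II1} are $U=h\dot r$, \eqref{E1} and \eqref{E2}. Differentiating \eqref{first} shows that it is preserved by this system.

Let $\tau_2$ be the time at which $\theta=3\pi/2$ for $\zeta=0$. Take $\phi$ linear on $[\tau_1,\tau_2]$. By \eqref{nocross} we can choose $\rho_0$ so that $a^\circ$ and $b^\circ$ are holomorphic and bounded away from zero for $|\zeta|<2\rho_0$. Set
\[
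Z=(a-a^\circ,\ u-u^\circ,\ \mu-1,\ \gamma)\in\A_1\times\A_0\times\A_1\times\A_0 .
\]
For $Z$ in a fixed small ball, $\hat p$ and $h-1$ are $O(\kappa_*)$ in $\A_0$, and $Dh$ is $O(\kappa_*)$ in $\A_{-1}$. Since $\kappa_*/E_*\le\beta$, Lemma \ref{L1} and \eqref{close} turn the integrated system into
\begin{gather*}
Z=VZ+O(\|Z\|^2+\beta),\\
VZ=\Big(\int Z_2\,d\tau,\ \int\Big(\frac{Z_1}{a^{\circ3}}-\frac{Z_3}{2a^{\circ2}}\Big)d\tau,\ 0,\ 0\Big).
\end{gather*}
The operator $V$ is of Volterra type and contains no derivatives. Thus $\|V^n\|\le C^n/n!$ on $\A_0^4$, and $V$ maps $\A_0^4$ boundedly into $\A_1^4$. It follows that $(1-V)^{-1}=1+V(1-V)^{-1}$ is bounded on our space.

After inverting $1-V$, Lemma \ref{L2} applies on a ball of radius $C\beta$. The right sides for $\mu$ and $\gamma$ are $O(\kappa_*)$, so the full estimate \eqref{close} holds on $[\tau_1,\tau_2]$.

\section{The solution describing the fall into the black hole}\label{S3}

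Pressure shifts the collapse time, so the solution does not stay close to dust at equal $t$. We compare the two at equal radius instead. With $G=he^\gamma$, equations \eqref{E1}, \eqref{E4} and $U=h\dot r$ are equivalent to
\begin{equation}\label{forms}
dm=-pr^2dr+3R^2G\,dR,\qquad U\,dt=h\,dr-\frac{R^2\ell^3G}{r^2}\,dR .
\end{equation}

Let $a_2(\zeta)$ and $b_2(\zeta)$ be the values of $a$ and $b$ at $\tau_2$. The new independent variables are $\zeta$ and $\sigma=a/a_2$, with
\[
\sigma_0<\sigma\le1,\qquad \sigma_0=|q|K_*/R_* .
\]
In this section $D$ is taken at fixed $\sigma$. Since $a_2$ is close to $1/2$, this range includes the rest of the fall down to $r=|q|$. In it $q_*^2/\sigma\le\beta$. Put
\[
\hat\ell=\sigma^{1/2}l,\quad u=-\sigma^{-1/2}v,\quad \mu=1+E_*M,\quad \tilde h=\sigma^{1/2}h=\sigma^{1/2}+\frac{4\kappa_*}{3l}.
\]
The $d\sigma$ components of \eqref{forms} are the evolution equations
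\begin{equation}\label{III1}
\partial_\sigma M=-\frac{\kappa_*}{E_*}\frac{a_2^3}{l^4},\qquad \partial_\sigma\tau=-\frac{\tilde h a_2}{v}.
\end{equation}
The $d\zeta$ components and \eqref{first} are algebraic equations for $G,l,v$:
\begin{gather}
G=1+E_*\Big(M+\frac{DM}3\Big)+\frac{\kappa_*\sigma a_2^2b_2}{3l^4},\qquad Gl^3=a_2^2\,(v\,D\tau+\sigma\tilde hb_2),\label{III2}\\
v^2=\frac\mu{a_2}-\sigma k(1+f)+\frac{\Gamma_0^2e^{-2\zeta}}{E_*}\,\sigma\Big(\frac{G^2}{h^2}-1\Big)-\frac{q_*^2e^{-4\zeta}}{\sigma a_2^2}.\label{III3}
\end{gather}

The dust solution has $M=0$, $G=1$ and functions $\tau^\circ,v^\circ,l^\circ$. These are continuous on $0\le\sigma\le1$ and holomorphic in a fixed disc. At $\zeta=0$ we have $v^{\circ2}=2-\sigma\ge1$.

Also $l^\circ>0$ at $\zeta=0$. For $\sigma>0$ this is \eqref{nocross}. For $\sigma=0$ it follows from \eqref{III2}, because there $\tau^\circ=\pi k^{-3/2}$ and $D\tau^\circ>0$.

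The enthalpy is unbounded as $\sigma\to0$, but this does no harm. For $l$ near $l^\circ$ we have $\operatorname{Re}h\ge1$, and so
\[
|1/h|\le1,\qquad \sigma^{1/2}|1-1/h|\le C\kappa_* .
\]
Substituting $G$ into \eqref{III3} therefore gives, uniformly in $\sigma$ and $l$,
\begin{equation}\label{vest}
v=v^\circ+O(|M|+|DM|+\beta).
\end{equation}
The second equation in \eqref{III2} is then a small holomorphic perturbation of the equation defining $l^\circ$. By the implicit function theorem it has a unique root $l$ near $l^\circ$. This root is holomorphic in $\zeta$, $M$, $DM$, $D(\tau-\tau^\circ)$ on a fixed polydisc. At $\sigma=1$ it gives the value found in Section \ref{S2}, by \eqref{E4}.

Take $\phi=1-\sigma$ and integrate \eqref{III1} from $\sigma=1$, where $\tau=\tau_2$ and $M=O(\beta)$. By Lemma \ref{L1} and \eqref{vest}, for small $\beta$ the ball
\[
\|M\|_1<B_1\beta,\qquad \|\tau-\tau^\circ\|_1<B_2\beta
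\]
is mapped into
\[
\|M\|_1\le C\beta,\qquad \|\tau-\tau^\circ\|_1\le C(1+B_1)\beta ,
\]
with $C$ independent of $B_1,B_2$. Choose $B_1$ and then $B_2$ large, and apply Lemma \ref{L2}.

The solution differs from dust by $O(\beta)$ in $M,\tau,v,l,G$. Since $\partial_\sigma\tau<0$, we can return to the time $t$. Then \eqref{forms} gives \eqref{E1} and \eqref{E4}, and hence \eqref{E2}. For real $\zeta$,
\begin{equation}\label{fall}
\hat\ell\asymp\sigma^{1/2},\qquad hb=\frac{\hat\ell^3G}{a^2}\asymp\sigma^{-1/2},
\end{equation}
where $\asymp$ means equality up to factors bounded above and below. In particular no shells cross.

\section{The global solution and its event horizon}

\emph{Joining the pieces.} Away from $x=0$ and $\sigma=0$, each of our three systems is an analytic first order Cauchy-Kovalevskaya system once first $\zeta$-derivatives are added as unknowns. Such a system has a locally unique solution among functions that are $C^1$ in time and holomorphic in $\zeta$ \cite{Nishida}. This solution is the classical analytic one. So our solutions are real analytic, also across the junctions between the stages.

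If $x_0>0$, the same uniqueness shows that the solutions for nearby $R_*$ agree on their overlap.

If $x_0=0$, two such solutions both satisfy \eqref{small} near a common shell. Repeat the argument of Section \ref{S1} at that shell, with a smaller $\rho_0$, a larger $B$ and a very small $x_1$. Since $y$, $y/\lambda$ and $L$ tend to zero with $x_1$, both solutions lie in the half ball of Lemma \ref{L2}. They agree for small $x$, and hence on the whole overlap by analyticity.

We thus have one solution for all $\chi$. Its source is a fluid with $0<p<\varepsilon/3$ together with a Maxwell field, which proves (i).

\emph{The final boundary.} From now on we evaluate all estimates at $R_*=R$, so that $\tau=t/R^{\nu}$ with $\nu=3+3s/2$. By Section \ref{S3}, each shell reaches $r=|q|$ at
\[
t_e=\pi R^\nu(1+O(\beta)).
\]
A sphere is trapped when $U<-|\Gamma|$. By \eqref{E3} this means $U<0$ and $m>r+q^2/r$. It holds during the fall whenever $|q|<r<1/3$, and there the level sets of $r$ are spacelike. For $q=0$ the scalar curvature has modulus $\varepsilon-3p=3\ell^{-3}$, which diverges at $t_e$ by \eqref{fall}. This proves (iii).

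\emph{The light rays.} Consider radial rays moving towards $\chi=+\infty$; the other end is a mirror image. Such a ray either reaches the final boundary or has $t,R\to\infty$. We say that it \emph{escapes} if $t\to\infty$ and $\tau\to0$, so that it ends in the Friedmann region of (ii). A point can signal to that region exactly when the ray through it escapes.

By the Raychaudhuri equation and (i), $r$ is a concave function of the affine parameter along every radial ray. So a ray that meets a trapped sphere cannot escape, and a ray with $r\to\infty$ is future complete.

Put $z=r/R^3=a/E_*$. For $\chi>0$ a ray obeys $dR/dt=\Gamma/(hr')$. Hence
\begin{gather}
\frac{d\ln\tau}{d\ln t}=1-\nu J,\qquad J=\frac{\tau\Gamma}{E_*^{1/2}hb},\label{ray1}\\
R^3h\frac{dz}{dt}=U+\Gamma-\frac{3\Gamma a}{b}.\label{ray2}
\end{gather}
Let $t$ be large. Then $R$ is large too, since $t<t_e(R)$. Fix $0<c<1/2$. There are three cases.

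\begin{enumerate}
\item[(A)] The ray is in the region of Section \ref{S1} or \ref{S2}. There $b\asymp\tau^{2/3}$, so $J\asymp\tau^{1/3}E_*^{-1/2}$. By \eqref{ray1}, $d\ln\tau/d\ln t\le-1$ whenever $\tau\ge CE_*^{3/2}$. Since $E_*\to0$, the ray escapes.

\item[(B)] The ray is in the region of Section \ref{S3} with $z\ge1+c$. There $J\asymp z^{1/2}$ by \eqref{fall}, so $d\ln\tau/d\ln t\le-1$ for $z$ above some constant $z_1$.

For $1+c\le z\le z_1$ we have $h,\Gamma,\mu\to1$ and $a/b\to0$. The right side of \eqref{ray2} is then $1-z^{-1/2}+o(1)>0$. Since $R^3\asymp t^{2/(2+s)}$, the integral $\int dt/R^3$ diverges. So the ray crosses $z=z_1$ and cannot cross back. It then reaches case (A) and escapes.

\item[(C)] The ray is in the region of Section \ref{S3} with $z\le1-c$. Then $m-r-q^2/r\ge R^3(\mu-z)-|q|>0$. The sphere is trapped and the ray does not escape.
\end{enumerate}

\emph{The horizon.} Label the rays by $\chi$ on an early slice $t=\text{const}$. Rays do not cross, and by (A) escape is an open condition. Both escaping and non-escaping rays exist. The escaping ones therefore form an open half-line, whose boundary ray $\mathcal H$ generates the event horizon.

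The ray $\mathcal H$ meets no trapped sphere, for otherwise nearby escaping rays would do so. It therefore never reaches the final boundary and continues to $t=\infty$ in the regular region.

At late times $\mathcal H$ is in none of the cases (A)--(C), for any $c$. So $z\to1$ along it, and consequently $\sigma\to0$, $\tau\to\pi$ and $\mu\to1$. This is \eqref{growth}. Since $r\to\infty$, the generators are complete.

\emph{Null infinity.} We use the criterion of \cite{Chr}. Take an ingoing null vector parallel along an escaping ray. The affine lengths of the ingoing geodesics that it generates must tend to infinity.

Along an escaping ray, (ii) gives $R=(2+o(1))\sqrt x$. The frequency $\varpi$ of a radial ray, as measured by the fluid, obeys
\[
\frac{d\ln\varpi}{dt}=-\partial_t\ln\frac{r'}\Gamma\pm\frac{\Gamma h'}{h^2r'} .
\]
In the region $R\ge\sqrt x$, equations \eqref{I1} and \eqref{small} reduce this to $d\ln\varpi/d\ln x=-1+o(1)$ as $x\to\infty$. So the outgoing frequency is $x^{-1+o(1)}$. The parallel ingoing vector has a constant scalar product with the tangent, and its frequency is therefore $x^{1+o(1)}$.

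An ingoing ray launched at a late time $t$ stays in $R\ge\sqrt x$ until $2t$, since $4-2^{4/3}>2^{1/3}$. This segment lies outside the horizon by (A), and its frequency changes by a bounded factor. Its affine length is at least $t\,x^{-1+o(1)}=x^{1/2+o(1)}\to\infty$. This proves (iv) and completes the proof of the theorem. \qed

\section{Conclusions}

We have obtained a family of cosmological black holes in a universe of dust and isotropic radiation. It contains the parameters $s$ and $q$ and a free function $f$. The solutions are not in closed form, but each stage is the limit of a geometrically convergent iteration. They keep the equation of state and the energy conditions at all times. For $q=x_0=0$ they cover the entire history from the big bang.

The horizon grows according to \eqref{growth}. For $s=1$ and $f=0$ the initial spatial geometry is a rescaled Schwarzschild slice, and the mass is asymptotically proportional to the scale factor. This growth comes entirely from accretion, since every shell is bound.

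The result has three restrictions:
\begin{itemize}
\item The black hole must be much heavier than the horizon mass at equality, so that trapped spheres appear in the matter epoch.
\item The charge must be small, and the charged solutions start from a regular slice rather than from the big bang.
\item The data are analytic and spherically symmetric.
\end{itemize}
Light black holes formed in the radiation epoch, for which the sound speed is not small on the scale of the hole, are not covered by this method.

\end{document}
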